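\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}{Fact}
\let\eps\varepsilon
\let\rho\varrho
\let\sm\setminus
\newcommand{\cT}{\mathcal T}

\title{The tripartite Ramsey number for trees of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a constant $\kappa$ such that, however the edges of $K_{n,n,n}$ are two-coloured, one colour contains all trees with maximum degree at most $\Delta$ and order $t\le 3n/2-\kappa\Delta$. More precisely, if $\Delta\le n$ exceeds an absolute constant, then the largest possible $t$ is $\frac{\Delta}{\Delta-1}\cdot\frac{3n}{2}-\Theta(\Delta)$. This strengthens a theorem of B\"ottcher, Hladk\'y and Piguet and answers a question of Schelp in the negative.
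\end{abstract}

\maketitle

\section{Introduction and results}

For a graph $G$ and a family $\mathcal F$ of graphs we write $G\to\mathcal F$ if, whenever the edges of $G$ are coloured red and green, one of the colours contains every member of $\mathcal F$. Let $\cT_t^\Delta$ be the family of trees with $t$ vertices and maximum degree at most $\Delta$. Complete graphs on about $2t$ vertices have this property for all trees of order $t$; see Zhao~\cite{Zhao}. For individual trees of small linear maximum degree, the Ramsey number was determined asymptotically by Haxell, \L uczak and Tingley~\cite{HLT} and exactly by Montgomery, Pavez-Sign\'e and Yan~\cite{MPY}.

Schelp asked how far such results survive when edges are removed from the host graph. Katz, Pavez-Sign\'e and Skokan~\cite{KPS} recently treated hosts of large minimum degree, for trees of maximum degree up to a small power of their order. We consider the host $K_{n,n,n}$. For $\Delta\ge2$ let $t(n,\Delta)$ be the largest $t$ with $K_{n,n,n}\to\cT_t^\Delta$. The case of paths was solved asymptotically by Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS}, and exactly for large $n$ by Balogh, Kostochka, Lavrov and Liu~\cite{BKLL}. The recently proved Erd\H os--S\'os conjecture (see~\cite{RS}) gives $t(n,\Delta)\ge n+1$ for every $\Delta$.

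Confirming a conjecture of Schelp, B\"ottcher, Hladk\'y and Piguet~\cite{BHP} proved that for each $\mu>0$ there is $\alpha>0$ such that $t(n,n^\alpha)\ge(3-\mu)n/2$ for large $n$. To our knowledge this has remained the best result. They also record Schelp's question whether $K_{n,n,n}\to\cT_t^\Delta$ holds for all $t\le(3-\mu)n/2$ and $\Delta\le 2t/3$. We determine how $t(n,\Delta)$ depends on $\Delta$, up to the constant in the last term.

\begin{theorem}\label{thm:formula}
There is a constant $\kappa_0$ such that for all integers $\kappa_0\le\Delta\le n$
\[
\frac{\Delta}{\Delta-1}\cdot\frac{3n}{2}-\kappa_0\Delta\ \le\ t(n,\Delta)\ \le\ \frac{\Delta}{\Delta-1}\cdot\frac{3n}{2}-\frac{\Delta}{\kappa_0}.
\]
\end{theorem}

So for small $\mu$ and large $n$, the degree bound $n^\alpha$ of~\cite{BHP} can be replaced by a bound of order $\mu n$, and this order is best possible. For $t=\lceil 3n/2\rceil$ the largest admissible $\Delta$ has order $\sqrt n$. For large constant $\Delta$ the theorem gives $t(n,\Delta)$ up to an additive constant. The lower bound comes from the following statement, which covers every $\Delta$.

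\begin{theorem}\label{thm:main}
There is a constant $\kappa$ such that the following holds for all $n,\Delta\ge1$. In every two-colouring of $K_{n,n,n}$, one colour contains all trees that have maximum degree at most $\Delta$, at most $(\frac32+\frac1\kappa)n$ vertices, and at most $\frac32n-\kappa\Delta$ vertices in each bipartition class. In particular, $K_{n,n,n}\to\cT_t^\Delta$ whenever $t\le\frac32n-\kappa\Delta$.
\end{theorem}

The upper bound comes from an explicit colouring. Part~(a) below answers Schelp's question in the negative, even for $\Delta\le t/2$ and $t\approx 4n/3$.

\begin{proposition}\label{prop:upper}
\begin{enumerate}[label={\rm(\alph*)}]
\item For every $m\ge1$ we have $K_{3m,3m,3m}\not\to\cT_{4m+3}^{2m+1}$.
\item If $n\ge13$ and $2\le\Delta\le n$, then $t(n,\Delta)\le\frac{\Delta}{\Delta-1}\cdot\frac{3n}2-\frac{\Delta}{208}+3$.
\item If $\Delta/\sqrt n\to\infty$ and $\Delta/n\to0$, then $t(n,\Delta)\le\frac{3n}2-(\frac16-o(1))\Delta$.
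\end{enumerate}
\end{proposition}

The proof of Theorem~\ref{thm:main} has a structural part and an embedding part. As in~\cite{BHP}, we use the regularity lemma and cut the tree into small shrubs. The connected structures of~\cite{BHP}, which go back to \L uczak~\cite{Luc}, do not suffice here, since a tree of large degree may have radius two. Instead we keep the cut vertices in two adjacent clusters, following Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. We distribute the shrubs according to a fractional matching that loads the two ends of an edge unequally. Such skew matchings are central in the work of Davoodi, Piguet, \v Rada and Sanhueza-Matamala~\cite{DPRS}. Our main task is to analyse the colourings in which this fails at every edge.

Section~\ref{sec:def} contains definitions and tools. The structural lemma is stated in Section~\ref{sec:barriers} and proved in Section~\ref{sec:structure}. In Section~\ref{sec:proof} we state the embedding lemmas and deduce the results above. These lemmas are proved in Section~\ref{sec:emb}.

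\section{Definitions and tools}\label{sec:def}

The three parts of a tripartite graph are called $A$, $B$, $C$, and its vertex set is $V$. For a set $X$ and a part $Z$ we write $X_Z=X\cap Z$. The red and green neighbourhoods of $v$ are $N_r(v)$ and $N_g(v)$. Whatever we state for one colour also applies with the colours exchanged.

\subsection{Regularity and trees}

A pair $(X,Y)$ of vertex sets is \emph{$\delta$-regular} if its density differs by at most $\delta$ from that of every pair $X'\subseteq X$, $Y'\subseteq Y$ with $|X'|\ge\delta|X|$ and $|Y'|\ge\delta|Y|$. If such a pair has density at least $d$ and $|Y'|\ge\delta|Y|$, then all but $\delta|X|$ vertices of $X$ have at least $(d-\delta)|Y'|$ neighbours in $Y'$. We use Szemer\'edi's lemma~\cite{Sze} with vertex weights.

\begin{lemma}[regularity lemma]\label{lem:RL}
For every $\delta>0$ there is $k_1$ with the following property. Suppose that the vertices of a graph are partitioned into at most six sets, and that $\nu$ is a probability measure on the vertices which is constant on each of these sets. Then the partition has a refinement into clusters $V_1,\dots,V_k$ with $k\le k_1$ such that the sum of $\nu(V_i)\nu(V_j)$ over all pairs that are not $\delta$-regular is at most $\delta$.
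\end{lemma}

The usual proof applies without change. While the conclusion fails, refining by witnesses of irregularity raises the $\nu$-weighted mean square density by at least $\delta^5$.

We also use the following standard fact, proved for instance in~\cite{BHP}. For every integer $s\ge1$, a tree $T$ has a set of at most $|T|/s$ \emph{cut vertices} whose removal leaves components, called \emph{shrubs}, of order at most $s$.

\subsection{Coloured limit graphs}

To avoid error terms we work with sequences. Fix a non-principal ultrafilter on $\mathbb N$. All limits and $o$-terms are taken along it.

A \emph{limit graph} $G$ is a sequence of two-coloured tripartite graphs $G_j$ with parts of size $(1-o(1))n$, where $n=n_j\to\infty$, in which each vertex is adjacent to all but $o(n)$ vertices outside its part. A vertex, edge or set of $G$ is a sequence of vertices, edges or sets of the $G_j$. In a limit graph, $|X|$ denotes the \emph{measure} $\lim|X_j|/n$. Thus each part has measure $1$, and the degrees $d_c(v)=|N_c(v)|$ satisfy $d_r(v)+d_g(v)=2$. Relations between sets are understood up to null sets. In particular, $X$ \emph{meets} $Y$ if $|X\cap Y|>0$, and \emph{avoids} $Y$ otherwise.

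A set $X$ is \emph{green to} $Y$ if only $o(n^2)$ red edges join $X$ and $Y$. A vertex $v$ is green to $Y$ if $N_r(v)$ avoids $Y$. Pairs inside a part are not restricted by these definitions. A \emph{green clique} is a set that is green to itself. Non-null sets in two different parts cannot be both red and green to each other.

If $X$ is green to $Y$, then by Markov's inequality we can discard a null subset of $X$ so that every remaining vertex is green to $Y$. A \emph{typical} vertex of a non-null set is one chosen outside the finitely many exceptional null sets that have arisen so far. It inherits all relations established for its set, and it is adjacent to all previously chosen vertices in other parts.

\section{Barriers and frames}\label{sec:barriers}

We first define the obstruction that a missing tree creates at an edge. The parameter $\rho$ will be the limiting ratio of the two classes of that tree.

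\begin{definition}[barrier]
Let $xy$ be a red edge of a limit graph. A \emph{barrier} for $(x,y)$ is a pair $(I,S)$ of disjoint sets with $|I|\ge\frac32+|S|$ such that
\[
I\text{ is green to }N_r(x)\sm S\qquad\text{and}\qquad I\cap N_r(y)\text{ is green to }V\sm S .
\]
It is \emph{two-sided} if it is also a barrier for $(y,x)$. It is \emph{strict} if $|S|<\frac38$ and $|I|>\frac32+|S|$. For $1\le\rho<\infty$, a \emph{$\rho$-barrier} is a barrier that is two-sided or strict. An \emph{$\infty$-barrier} is a barrier with $S=\emptyset$.

The limit graph is \emph{$(\rho_r,\rho_g)$-blocked} if for each colour $c$ and each edge $xy$ of colour $c$, both $(x,y)$ and $(y,x)$ have a $\rho_c$-barrier.
\end{definition}

The next structure will hold very unbalanced trees. Its definition concerns all vertices, so null sets matter here.

\begin{definition}[frame]
A pair $(P,H)$ of non-null sets \emph{serves} a vertex $z$ in red if $N_r(p)\cap N_r(z)$ meets $H$ for every $p\in P$. It is a \emph{red frame} if it serves every vertex of $P$, the set $H$ is a green clique, and $N_r(h)$ meets $P$ for every $h\in H$.
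\end{definition}

\begin{lemma}[structural lemma]\label{lem:structure}
In every $(\rho_r,\rho_g)$-blocked limit graph there are a colour $c$ with $\rho_c=\infty$ and two frames of colour $c$ such that every vertex is served by at least one of them.
\end{lemma}

\section{Proofs of Theorems \ref{thm:formula} and \ref{thm:main}}\label{sec:proof}

\subsection{The idea of the proof}

Suppose that each colour misses a tree. By linear programming duality, nearly every edge then has a barrier. We can arrange that only $O(\Delta)$ vertices lie in many edges without barriers, because only $O(\Delta)$ vertices of the tree have to be placed in the clusters of the chosen edge. We delete these vertices and apply Lemma~\ref{lem:structure}. One of the two frames serves half of the remaining vertices, and the tree missing in its colour is very unbalanced. A greedy algorithm embeds this tree, which is a contradiction.

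\subsection{The embedding lemmas}

Let $G\subseteq K_{n,n,n}$, and let $T$ be a tree of order $t$ whose classes $T_1,T_2$ have sizes $t_1\ge t_2\ge1$. For an edge $xy$ of $G$, an \emph{arc} of $(x,y)$ is an ordered pair $(u,v)$ of adjacent vertices with $u\in N(y)$ or $v\in N(x)$. We call $(x,y)$ \emph{$\eps$-covered} if there is $w\colon V\to[0,\infty)$ such that
\[
\sum_{v\in V}w(v)\le t+\eps n,\qquad\text{and}\qquad t_1w(u)+t_2w(v)\ge t\quad\text{for all but $\eps n^2$ arcs }(u,v).
\]

\begin{lemma}[cover lemma]\label{lem:cover}
For every $\eps\in(0,1)$ there is $M$ such that the following holds. Suppose that $t\le2n$, $\Delta(T)\le\Delta\le n/M$ and $T\not\subseteq G$. Then all but at most $M\Delta$ vertices lie in at most $\eps n$ edges of $G$ that fail to be $\eps$-covered in one of their two directions.
\end{lemma}

\begin{lemma}[rounding lemma]\label{lem:round}
Let $xy$ be a red edge of a limit graph, let $\rho_j\ge1$ and $\rho=\lim\rho_j$. Suppose that $w\colon V\to[0,\infty)$ satisfies $\sum_vw(v)\le(\frac32+o(1))n$, and that $\rho_jw(u)+w(v)\ge\rho_j+1$ for all but $o(n^2)$ red arcs $(u,v)$ of $(x,y)$. Then $(x,y)$ has a $\rho$-barrier.
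\end{lemma}

\begin{lemma}[frame lemma]\label{lem:frame}
Let $\beta>0$, and let $P,U,H$ be vertex sets of $G$ with $\emptyset\ne P\subseteq U$ and $H\cap U=\emptyset$. Suppose that every $h\in H$ has at least $\beta n$ neighbours in $P$, and that all $p\in P$ and $u\in U$ have at least $\beta n$ common neighbours in $H$. If $\Delta(T)\le\Delta$, $t_2\le\beta n/2$ and $t_1\le|U|-12\Delta/\beta$, then $T\subseteq G$.
\end{lemma}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the statement fails for $\kappa=j$, for every $j\in\mathbb N$. For each $j$ we obtain $n$, $\Delta$, a colouring of $K_{n,n,n}$, and for each colour $c$ a tree $T^c$ as in the theorem that has no copy in colour $c$. The bound on the classes gives $\Delta\le3n/(2j)$, so $n\to\infty$.

Let $\eps_j\to0$ so slowly that the constant of Lemma~\ref{lem:cover} satisfies $M(\eps_j)\le\sqrt j$ for large $j$. Apply that lemma to both colours. Delete the at most $2\sqrt j\Delta=o(n)$ exceptional vertices, and all edges that are not $\eps_j$-covered in both directions in their own colour. What remains is a limit graph $G$. Let $\rho_c$ be the limit of the ratio $t_1/t_2$ of $T^c$. By Lemma~\ref{lem:round}, $G$ is $(\rho_r,\rho_g)$-blocked. By Lemma~\ref{lem:structure} we may assume that $\rho_r=\infty$ and that two red frames $(P_1,H_1)$, $(P_2,H_2)$ together serve all vertices. In particular $T^r$ has $t_2=o(n)$.

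Now we return to the graphs $G_j$. For $\beta>0$ let $U_i$ be the set of vertices that have at least $2\beta n$ common red neighbours in $H_i$ with every vertex of $P_i$. The properties of the frames hold for every sequence of vertices, and hence for the worst choice in each $G_j$. So there is a fixed $\beta>0$ such that, for almost all $j$, we have $U_1\cup U_2=V$ and $P_i\subseteq U_i$, and every vertex of $H_i$ has at least $\beta n$ red neighbours in $P_i$.

Say $|U_1|\ge|V|/2\ge\frac32n-\sqrt j\Delta$. Then $|U_1|\ge t_1+(j-\sqrt j)\Delta$. Since $H_1$ spans $o(n^2)$ red edges, $|H_1\cap U_1|=o(n)$. Lemma~\ref{lem:frame}, applied to $P_1$, $U_1$ and $H_1\sm U_1$, gives a red copy of $T^r$ for some large $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Split $C$ into $C_0,C_1,C_2$, where $|C_0|=z$ and $C_1,C_2$ are as equal in size as possible. Colour red the edges between $A$ and $C_0\cup C_1$ and those between $B$ and $C_0\cup C_2$. Colour all other edges green. For $z=0$ this is a pyramid configuration from~\cite{BHP}.

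For $\ell\ge1$ build a rooted tree $T(\ell)$ as follows. Starting from the root, repeatedly attach to a current leaf a new vertex with $\Delta-1$ children (fewer in the last step), until these children number $\ell$. The root has degree one, its class has $\ell+1$ vertices, and the other class has $\lceil\ell/(\Delta-1)\rceil$ vertices.

All green edges run between $A\cup C_1$ and $B\cup C_2$. So there is no green $T(a)$ for $a=\lceil(3n-z)/2\rceil$, and $|T(a)|\le2+\frac{\Delta}{\Delta-1}\cdot\frac{3n-z+1}{2}$.

For $z<d\le\Delta$ let $T'$ consist of $d$ copies of $T(\lceil n/(d-z)\rceil)$ with their roots identified. Then
\[
|T'|\le1+\frac{\Delta}{\Delta-1}\Big(\frac{dn}{d-z}+2d\Big).
\]
There is no red $T'$. Indeed, the class of the root has more than $n$ vertices, so it would lie in $A\cup B$. Say the root lies in $A$. At least $d-z$ of the copies avoid $C_0$ and therefore stay in $A\cup C_1$. This puts more than $n$ vertices into $A$.

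A missing tree can be enlarged by adding leaves without exceeding the degree bound. So $t(n,\Delta)<\max\{|T(a)|,|T'|\}$. For (b) take $d=\lceil\Delta/26\rceil\le n/13$ and $z=\lfloor d/4\rfloor$. Then $dn/(d-z)+2d\le\frac43n+2d\le(3n-z)/2$, and the bound follows. For (c) take $d=\Delta$ and $z=\lfloor(\frac13-\eps)\Delta\rfloor$ with $\eps>0$ arbitrarily small.

For (a) take $n=3m$, $z=m$ and $\Delta=2m+1$. There is no green $T(4m)$, and this tree has order $4m+3$. Every red edge has an end in $A\cup B$, and this end has red degree $2m$. So there is no red copy of the double star of order $4m+2$ whose centres both have degree $2m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The upper bound is Proposition~\ref{prop:upper}(b). In a tree of $\cT_t^\Delta$ each class has at most $t-(t-1)/\Delta$ vertices. So if $\Delta\ge2\kappa+1$ and $t\le\frac{\Delta}{\Delta-1}(\frac32n-\kappa\Delta-1)$, then Theorem~\ref{thm:main} applies to all of $\cT_t^\Delta$.
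\end{proof}

\section{Proofs of the embedding lemmas}\label{sec:emb}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Choose constants $1/M\ll1/M'\ll\gamma\ll1/k_1\ll\delta\ll d\ll\eps$, where $k_1$ is given by Lemma~\ref{lem:RL}. Suppose that $Z$ is a set of $M'\Delta$ vertices violating the conclusion. Note that $|Z|\le dn$.

\emph{Choosing an edge.} Let $\nu$ spread mass $\frac12$ uniformly over $Z$ and mass $\frac12$ uniformly over $V\sm Z$. Apply Lemma~\ref{lem:RL} to the common refinement of $\{A,B,C\}$ and $\{Z,V\sm Z\}$. Discard the clusters of mass less than $\delta/k$. Write $V_i\sim V_j$ if two remaining clusters form a $\delta$-regular pair of density at least $d$, and call an edge \emph{lost} if it lies in no such pair.

The lost ordered pairs have $(\nu\times\nu)$-mass at most $2d$. So the vertices whose neighbours along lost edges have mass more than $\sqrt d$ form a set of mass at most $2\sqrt d$. The edges from $Z$ to $V\sm Z$ that are not $\eps$-covered in both directions have mass at least $\eps/24$. Hence there is a pair $(x,y)$ that is not $\eps$-covered, such that $xy$ is not lost and each of $x,y$ lies in at most $6\sqrt dn$ lost edges to $V\sm Z$. Let $X\sim Y$ be the clusters of $x$ and $y$.

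Call $(i,j)$ a \emph{cluster arc} if $V_i,V_j\subseteq V\sm Z$ and $V_i\sim V_j$, and moreover $V_i\sim Y$ or $V_j\sim X$. All but $\eps n^2$ arcs of $(x,y)$ belong to cluster arcs. So any weights $w_i\ge0$ with $t_1w_i+t_2w_j\ge t$ on all cluster arcs satisfy $\sum_iw_i|V_i|>t+\eps n\ge(1+\eps/2)t$. By linear programming duality there is a probability distribution $\pi$ on the cluster arcs with
\begin{equation}\label{eq:load}
t_1\sum_j\pi(i,j)+t_2\sum_j\pi(j,i)\le(1-\eps/3)|V_i|\qquad\text{for all }i.
\end{equation}
We use $\pi$ to embed $T$, which will be a contradiction.

\emph{Assigning clusters.} Root $T$ and choose at most $3/\gamma$ cut vertices, including the root, so that all shrubs have order at most $\gamma n$. Call the cut vertices and their neighbours \emph{special}. There are at most $6\Delta/\gamma$ of them, which is at most $\delta|V_i|$ for every remaining cluster. Also $\gamma n\le\delta|V_i|$ for every remaining cluster outside $Z$.

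Assign the cut vertices in $T_1$ to $X$ and those in $T_2$ to $Y$. Each shrub will receive a cluster arc $(i,j)$. Its vertices in $T_1$ then go to $V_i$ and its vertices in $T_2$ go to $V_j$, with the following exception. If $V_i\sim Y$, its special vertices in $T_2$ go to $Y$. Otherwise $V_j\sim X$, and its special vertices in $T_1$ go to $X$. In either case adjacent vertices are assigned to clusters related by $\sim$.

In each cluster set aside a reserve of $\lceil\eps|V_i|/11\rceil$ vertices. The \emph{pool} of a special vertex is the reserve of its cluster. The pool of any other vertex is the currently unused part of its cluster outside the reserve.

\emph{Embedding.} We embed $T$ from the root downwards, completing each shrub before continuing. Every vertex is mapped to an unused vertex of its pool that is adjacent to the image of its parent. We require the image to be adjacent to at least a $d/2$ fraction of the pool of each child whose cluster is already known. This involves at most five pools.

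For a cut vertex we impose one more condition. Call a cluster arc \emph{good} for the image if the image is adjacent to at least a $d/2$ fraction of the reserve in which the root of a child shrub with this arc would be placed. A fixed arc is good for all but a $\delta$ fraction of the cluster. So for all but a $\sqrt\delta$ fraction of the cluster the good arcs have $\pi$-mass at least $1-\sqrt\delta$, and we require the image to be such a vertex. When we reach a child shrub, we draw its arc from $\pi$ conditioned on being good.

Suppose that at most $(1-\eps/5)|V_i|$ non-special vertices are ever assigned to each $V_i$. Then every pool has size at least $\eps|V_i|/11$. Between the embedding of a vertex and that of its child, at most $\delta|V_i|$ vertices of the child's pool are used, because a non-special vertex lies in the same shrub as its parent. This leaves at least $(d\eps/22-\delta)|V_i|$ candidates, and our requirements exclude at most $(5\delta+\sqrt\delta)|V_i|$ of them. So the embedding succeeds.

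It remains to control the loads. Stop the process when the assumed bound is first violated. By~\eqref{eq:load}, the conditional expectations of the contributions of the shrubs to $V_i$ sum to at most $(1-\eps/3)|V_i|/(1-\sqrt\delta)\le(1-\eps/4)|V_i|$. The deviations from these expectations form a martingale of variance at most $2\gamma n^2$. Since $|V_i|\ge\delta n/k_1$, Chebyshev's inequality shows that the bound fails at $V_i$ with probability less than $1/k_1$. So with positive probability it never fails.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For $0<\theta<1$ and $h>0$ put
\[
I_\theta=\{w<1-\theta\},\qquad S_h=\{w>1+h\},\qquad D(\theta)=|I_\theta|-\tfrac32,\qquad m(h)=|S_h|.
\]
We have $\sum(1-w)_+-\sum(w-1)_+\ge(\frac32-o(1))n$. For bounded monotone functions on bounded intervals, limits commute with integrals. Hence
\begin{equation}\label{eq:int}
\int_0^1D\ \ge\ \int_0^\infty m .
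\end{equation}
For all but $o(n^2)$ arcs $(u,v)$, if $u\in I_\theta$ then $w(v)>1+\rho_j\theta$, and if $v\in I_\theta$ then $w(u)>1+\theta/\rho_j$. If $\rho=\infty$, choose $\theta$ with $D(\theta)\ge0$. The set $\{w>1+\rho_j\theta\}$ is null, so $(I_\theta,\emptyset)$ is a barrier.

Let $\rho<\infty$. For all but countably many $\theta$, the pair $(I_\theta,S_{\rho\theta})$ satisfies the colour conditions of a barrier for $(x,y)$, and $(I_\theta,S_{\theta/\rho})$ satisfies them for both $(x,y)$ and $(y,x)$. Suppose that there is no $\rho$-barrier. Then $D(\theta)<m(\theta/\rho)$. As $I_\theta$ and $S_{\theta/\rho}$ are disjoint, this gives $D(\theta)<\frac34$. Moreover $D(\theta)\le m(\rho\theta)$ whenever $m(\rho\theta)<\frac38$.

Choose $\theta_0\in[0,1]$ such that $m(\rho\theta)\ge\frac38$ for $\theta<\theta_0$ and $m(\rho\theta)<\frac38$ for $\theta>\theta_0$. Then
\[
\int_0^{\theta_0}D\le\int_0^{\theta_0}\Big(\frac{m(\theta/\rho)}{\rho}+\frac34\Big(1-\frac1\rho\Big)\Big)d\theta
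\le\int_0^{\theta_0/\rho}m+\frac38\theta_0\Big(\rho-\frac1\rho\Big)\le\int_0^{\rho\theta_0}m,
\]
and the first inequality is strict if $\theta_0>0$. Also $\int_{\theta_0}^1D\le\rho^{-1}\int_{\rho\theta_0}^{\rho}m$. By~\eqref{eq:int} we must have $\theta_0=0$, and either $\rho=1$ or $m=0$. In both cases $D(\theta)<m(\theta/\rho)=m(\theta)$ almost everywhere, contradicting~\eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Root $T$ at a vertex of $T_1$ and map the root into $P$. We process the vertices of $T_2$ from the root downwards, embedding each into $H$ and its children into $U$. Every vertex of $T_1$ that has children will be placed in $P$. There are at most $t_2$ such vertices.

Let $p\in P$ be the image of the parent of the current vertex. At least $12\Delta/\beta$ vertices of $U$ are unused. Let $F$ be the unused part of $U\sm P$ if this has size at least $6\Delta/\beta$, and the unused part of $P$ otherwise. Every vertex of $F$ has at least $\beta n/2$ unused neighbours in $N(p)\cap H$. By averaging, some unused $h\in N(p)\cap H$ has at least $(6\Delta/\beta)(\beta n/2)/(3n)=\Delta$ neighbours in $F$. Map the current vertex to $h$.

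If $F\subseteq P$, place all its children in $F$. Otherwise place the childless ones in $F$ and the others in $N(h)\cap P$. This is possible, because in the latter case $P$ has so far received only vertices with children, and $h$ has at least $\beta n\ge t_2$ neighbours in $P$.
\end{proof}

\section{Blocked limit graphs contain frames}\label{sec:structure}

In this section we prove Lemma~\ref{lem:structure}. Fix a $(\rho_r,\rho_g)$-blocked limit graph. From now on a barrier in colour $c$ means a $\rho_c$-barrier. Every barrier $(I,S)$ has $|S|\le\frac34$, and it is two-sided if $|S|\ge\frac38$.

We use the following observation constantly. Let $(I,S)$ be a barrier for $(x,y)$ in colour $c$. If a set $Q\subseteq N_c(x)$ lies in a part $Z$, is not contained in $S$, and is joined to $Q'$ in colour $c$, then $I$ avoids $Q'\sm Z$. When $\rho_c=\infty$, we write $U(x,y)$ for the complement of $I$. This set has measure at most $\frac32$, and it contains $N_c(y)$ and every such $Q'\sm Z$.

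\subsection{Some tools}

The \emph{width} of an edge $xy$ of colour $c$ is $\psi(xy)=|N_c(x)\cup N_c(y)|$. A pair $(L,S)$ of disjoint sets is \emph{red-poor} if $|S|\le\frac34$ and $L$ is green to $V\sm S$. A typical vertex of $L$ then has red degree at most $|S|$.

If $(I,S)$ is a red barrier for $(x,y)$, then $(I\cap N_r(y),S)$ is red-poor. If it is two-sided, the same holds with $N_r(x)\cup N_r(y)$ in place of $N_r(y)$. For a red-poor pair $(L,S)$, a green-poor pair $(L',S')$ and a part $Z$,
\begin{equation}\label{eq:poor}
\text{if $L'\sm S$ meets $Z$, then }L\sm Z\subseteq S'.
\end{equation}

\begin{lemma}\label{lem:deg}
Every vertex has degree between $\frac12$ and $\frac32$ in each colour. No edge of width more than $\frac74$ has a two-sided barrier.
\end{lemma}

\begin{proof}\setcounter{fact}{0}
We need three facts.

\begin{fact}\label{f:large}
Let $(L,S)$ be red-poor with $|L|>\frac34$, and let $A$ be a part containing the most of $L$. Let $u\in L_A$ be typical. Let $v$ be a green neighbour of $u$, chosen typical in $L\sm A$ if this set is non-null. Then every barrier $(I',S')$ for $(v,u)$ has $I'\subseteq A\cup S$. In particular $|S|\ge\frac12$.
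\end{fact}

Otherwise $I'\sm S$ meets a part $Z\ne A$. This portion of $I'$ lies in $N_g(u)$, so $L\sm Z\subseteq S'$ by~\eqref{eq:poor}. Hence $|S'|\ge|L|/2>\frac38$, and the barrier is two-sided. As $L\not\subseteq S'$, the set $L$ meets $Z$, and so $v\in L$. Now $N_g(u)\cup N_g(v)\supseteq V\sm S$, so $(I'\sm S,S')$ is green-poor. Since $|I'\sm S|>\frac32+\frac38-\frac34>1$, this set meets two parts. Then~\eqref{eq:poor} gives $L\subseteq S'$, which is impossible.

\begin{fact}\label{f:thick}
No edge of width more than $\frac74$ has a two-sided barrier $(I,S)$ with $|S|\ge\frac12$.
\end{fact}

Suppose that a red edge $xy$ has one. Put $W=N_r(x)\cup N_r(y)$ and $L=I\cap W$. Then $|L|>\frac14+|S|\ge\frac34$ and $|W\sm S|>1$. Choose $A$, $u$, $v$ and $(I',S')$ as in Fact~\ref{f:large}, where $v$ is typical in $W\sm(S\cup A)$ if $L\subseteq A$. Say $v\in B$. Note that $v$ is green to $I$.

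From $I'\subseteq A\cup S$ we get $|A\sm I'|\le|S|-\frac12\le\frac14<|L_A|$. So $I'$ meets $L_A$. Typical vertices of $L_A$ lie in $N_g(v)$ and have green degree at least $\frac54$, so $(I',S')$ is not two-sided. Moreover, $I_C$ is green to both $v$ and $L_A$, so $I_C\subseteq S'$. Hence $|S'|\ge|I|-2\ge|S|-\frac12$ and $|I'|\le1+|S|\le\frac32+|S'|$. Thus $(I',S')$ is not strict either.

It follows that $S'=\emptyset$, and therefore $|S|=\frac12$ and $I=A\cup B$. But then $v\in L$. So the non-null set $C\sm S$ is green to both $v$ and $L_A$, and must lie in $S'$. This is a contradiction.

\begin{fact}\label{f:heavy}
If $d_r(y)>\frac32$, then $y$ has a red neighbour $x$ such that $(x,y)$ has a barrier $(I,S)$ with $|S|<\frac12$.
\end{fact}

Say $y\in A$, and put $N=N_r(y)$. By Fact~\ref{f:thick} it suffices to find $x\in N$ with $|N_r(x)\cap A|\ge\frac14$. Suppose there is none. By averaging, some $y'\in A$ has $|N_g(y')\cap N|>\frac98$. Take $x'\in N_g(y')\cap N$ and a barrier $(I',S')$ for $(x',y')$. All vertices of $N$ have green degree more than $\frac34$, so $I'$ avoids $N_g(y')\cap N$. Hence $|I'|<\frac{15}8$ and $|S'|<\frac38$. However, $I'$ meets $N$. A typical vertex of $I'\cap N$ shares with $x'$ green neighbours of measure more than $\frac12$, and these must lie in $S'$. This proves Fact~\ref{f:heavy}.

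\smallskip
Now suppose that some degree exceeds $\frac32$. Fact~\ref{f:heavy} gives a poor pair $(L,S)$, say a red-poor one, such that $|S|<\frac12$, $|L|>|S|$, and $L$ lies in two parts. Let $A$ be a part containing at least half of $L$.

A typical $u\in L_A$ has green degree more than $\frac32$. So there is a green barrier $(I',S')$ for some $(v,u)$ with $|S'|<\frac12$. The set $L'=I'\sm(A\cup S)$ is non-null and lies in two parts, and $(L',S')$ is green-poor. By~\eqref{eq:poor} we have $L_A\subseteq S'$. Therefore $|L'|\ge\frac12-|S|+|S'|+|L_A|$, which gives
\[
|L'|-|S'|\ge\tfrac12-|S|+\tfrac12|L|>\tfrac14\qquad\text{and}\qquad|L'|\ge\tfrac12+|L|-|S|.
\]
Repeating this step from $(L',S')$ yields a poor pair $(L'',S'')$ with $|L''|>\frac34$ and $|S''|<\frac12$. This contradicts Fact~\ref{f:large} and proves the degree bounds.

By these bounds, every poor pair $(L,S)$ with $L$ non-null has $|S|\ge\frac12$. So the second assertion follows from Fact~\ref{f:thick}.
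\end{proof}

For a barrier $(I,S)$ for $(x,y)$ in colour $c$ we now have the following.
\begin{equation}\label{eq:clean}
\begin{gathered}
\text{If $|S|<\tfrac12$, then $I$ avoids $N_c(y)$.}\\
\text{If $|S|\ge\tfrac12$, then the barrier is two-sided and $|I|\ge2$.}
\end{gathered}
\end{equation}

\subsection{An edge of maximum potential}

The \emph{potential} of an edge $uv$ of colour $c$ is
\[
\Pi(uv)=\min\bigl\{\psi(uv),\ 1+\max\{d_c(u),d_c(v)\}\bigr\}.
\]
If $u$ lies in the part $Z$, then
\begin{equation}\label{eq:pot}
\Pi(uv)\ge d_c(u)+|N_c(v)\cap Z|.
\end{equation}

Some edge has potential at least $\frac74$. To see this we count as Goodman~\cite{Goo} does. Choose a random triangle with one vertex in each part. For each of its vertices $v$, let $\frac12+a_v$ and $\frac12+b_v$ be the red degrees of $v$ into the other two parts. Consider the expected sum of the widths of its three edges. The parts containing the ends of each edge contribute $\sum_v\mathbb E(1+2a_v^2+2b_v^2)$. The third parts contribute the expected number of edges that share their colour with another edge of the triangle, which is $\frac32+\frac12\sum_v\mathbb E(\frac12+2a_vb_v)$. The total is at least $\frac{21}4$. So some edge has width at least $\frac74$, and one of its ends has degree at least $\frac78$.

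Fix an edge $xy$ of maximum potential and, subject to this, of maximum width. A diagonal argument shows that these maxima are attained. Say $xy$ is red, $x\in A$ and $y\in B$. Write
\[
X=N_r(x),\qquad Y=N_r(y),\qquad W=X\cup Y,\qquad\psi=|W|,\qquad\Pi=\Pi(xy),
\]
so that $\psi\ge\Pi\ge\frac74$. Let $(I,S)$ be any barrier for $(x,y)$ and $(J,R)$ any barrier for $(y,x)$, and put $K=I\cap J$. The setting is symmetric under exchanging $(x,A,X,I,S)$ with $(y,B,Y,J,R)$.

The next lemma uses only that the potential is maximal. So its first assertion applies to the colour of every edge of potential $\Pi$.

\begin{lemma}\label{lem:excess}
We have $\rho_r=\infty$, and thus $S=R=\emptyset$. Further, $|I|=|J|=\frac32$, and $|I_Z|+|J_Z|=1$ for each part $Z$. If $Y_C$ is null then $I_A$ is null, and if $X_C$ is null then $J_B$ is null.
\end{lemma}

\begin{proof}\setcounter{fact}{0}
Suppose first that $(I,S)$ is two-sided. By Lemma~\ref{lem:deg} we have $\psi=\frac74$. Moreover $(L,S)$ is red-poor, where $L=I\cap W$ has measure at least $\frac14+|S|$. Take a typical $u\in L$. If $L$ meets another part, take a typical $v\in L$ there. Then~\eqref{eq:pot} gives $\Pi(uv)\ge3-|S|$. Otherwise a typical $v\notin S$ in another part gives $\Pi(uv)\ge2-|S|+|L|$. Both bounds exceed $\psi$, which is a contradiction.

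So neither barrier is two-sided. Hence $|S|,|R|<\frac38$, and by~\eqref{eq:clean} $I$ avoids $Y$ and $J$ avoids $X$. We may assume that $S\subseteq X$ and $R\subseteq Y$. Then $S\cup R$ avoids $I\cup J$. Put
\begin{gather*}
e_Z=|I_Z|+|J_Z|-1,\qquad\tau=|S_B|+|R_A|,\qquad\sigma=|S_C\sm Y|+|R_C\sm X|,\\
\lambda_A=|S\sm Y|+|R_C|,\qquad\lambda_B=|R\sm X|+|S_C|.
\end{gather*}
Note that $\lambda_A+\lambda_B=|S|+|R|+\sigma$, that $e_A\le|K_A|-|R_A|$, and that $e_B\le|K_B|-|S_B|$.

\begin{fact}\label{f:C}
If $K_C$ is non-null, then $|X_C|+|Y_C|\ge1-\tau$. In any case $e_C\le\tau-\sigma$.
\end{fact}

We have $e_C+\sigma\le|K_C|$ and $e_C+\sigma\le1-|X_C|-|Y_C|$, so it suffices to prove the first assertion. By symmetry assume $|X|\ge|Y|$. Put $\xi=1-|X_C|-|Y_C|-\tau$. A typical $u\in K_C$ is a green neighbour of $y$, and it is green to $(X_B\sm S)\cup(Y_A\sm R)$. Hence $1+d_g(u)\ge\psi+\xi$, and
\[
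\psi(uy)\ge2-|Y|+|X_B|+|Y_A|-\tau=1+|X|+\xi .
\]
So $\Pi(uy)\ge\Pi+\xi$, and therefore $\xi\le0$.

\begin{fact}\label{f:A}
If $Y_C\not\subseteq R$ and $|K_A|>\lambda_A$, then $e_A+|K_B|\le\lambda_A$.
\end{fact}

Take typical vertices $u\in K_A$ and $v\in Y_C\sm R$. The edge $uv$ is green. The set $N_g(u)$ contains $W\sm A$ apart from a set of measure $\lambda_A$. Since $1-|Y_A|\ge|K_A|>\lambda_A$, we get $1+d_g(u)>\psi$. Maximality therefore forces $\psi(uv)\le\psi$. But $N_g(v)\supseteq J_A\cup J_B$, this set avoids $W\sm A$, and $|J_A|\ge|Y_A|+e_A$. So $\psi(uv)\ge\psi-\lambda_A+e_A+|K_B|$, which proves the fact.

\begin{fact}\label{f:deg}
If $Y_C\subseteq R$, then $|I_A|\le\lambda_A$.
\end{fact}

Suppose that $|I_A|>\lambda_A$. Put $E=X\sm(Y\cup S)$ and $F=Y_A\sm R$. Then $E$ is green to $I$, and $F$ is green to $J$. We have $\psi=|Y_A|+\lambda_A+|E|$ and $|I_A|\le1-|Y_A|$. Therefore
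\[
\psi<1+|E|,\qquad|E|>\tfrac34,\qquad|Y|<1 .
\]
Take a typical $u\in I_A$ and a green barrier $(I',S')$ for $(y,u)$. Here $N_g(y)=(A\cup C)\sm Y$ and $N_g(u)\supseteq E$. The set $H=C\sm(Y\cup S')$ is red to $I'$. We reach a contradiction in six steps.

\emph{Step 1: $H$ is non-null.} Otherwise $|S'|\ge1-|Y_C|>\frac58$, so the barrier is two-sided. The set $I_A$ lies in $N_g(y)$ and its typical vertices have green degree more than $\frac34$, so $I'$ avoids $I_A$. Then $|I'|\le3-|I_A|-(1-|Y_C|)<2$, contrary to~\eqref{eq:clean}.

\emph{Step 2: $I'$ avoids $E_C$.} Otherwise the barrier is two-sided, $|I'|\ge2$, and $I\sm C\subseteq S'$. So $I\cap I'$ is a non-null subset of $C\sm Y\subseteq N_g(y)$. It is green to $E_B$, so $E_B\subseteq S'$. A typical $v\in I'\cap E_C$ is red to $(A\cup B)\sm S'$, which avoids $E$ and has measure at least $\frac54$. Hence $\Pi(xv)\ge1+|E|>\psi$, which is impossible.

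\emph{Step 3: $|J_C|>\tau$, and $I'$ avoids $F$.} The set $J_C$ avoids $W$. Apply~\eqref{eq:pot} to a typical red edge from $H$ to $I'\sm C$. Using Step~2 we get
\[
1+|E|>\Pi\ge|I'\sm C|+|H|\ge\tfrac32-|Y_C|+|E_C|+|J_C\cap S'| .
\]
On the other hand, $|J|\ge\frac32+|R_A|+|Y_C|$, $|J_A|\le1-|R_A|$ and $|J_B|\le1-|X_B|$. So
\begin{equation}\label{eq:JC}
|J_C|\ge|E_B|+|Y_C|-\tfrac12+\tau+|R_A| .
\end{equation}
Together these give $|J_C\sm S'|>\tau$. As $J_C\sm S'\subseteq H$ is green to $F$, the set $I'$ avoids $F$.

\emph{Step 4: $K_C$ is null.} A typical $u'\in K_C$ would be green to $E_B\cup F$. Since $d_g(y)>1$, this would give $\Pi(u'y)\ge1+|X_B|+|Y_A|-\tau\ge\psi+|J_C|-\tau>\psi$.

\emph{Step 5: $I'$ avoids $E_B$.} Otherwise $I\sm B\subseteq S'$. Since $I'$ also avoids $F$ and $|I\sm B|\ge\frac12$, we get $|I'_B|\ge|S'|+|F|$. A typical vertex of $I'\cap E_B$ has red degree at least $2-|S'|$. By~\eqref{eq:pot}, its edge to a typical vertex of $H$ has potential at least $2+|F|$. But $W\sm F$ avoids $J$, so $\psi\le\frac32+|F|$.

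\emph{Step 6.} If $E_C\not\subseteq S'$, then $I'$ avoids the three disjoint sets $I\sm C$, $E_C$ and $F$. By Step~4 and~\eqref{eq:JC},
\[
|I\sm C|\ge\tfrac12+|S|+|J_C|\ge|S|+|R|+|E_B| .
\]
So the three sets have total measure at least $\psi>\frac32$, which is impossible.

Hence $E_C\subseteq S'$. Put $s=|S\cup R|$. The set $I'$ has measure at least $\frac32+|E_C|$ and avoids $E\cup F$, which has measure $\psi-s$. So $s-|E_C|\ge\psi-\frac32\ge\frac14$. In particular $s>0$, so both red barriers are strict, and
\[
|K|\ge|I|+|J|-(3-s)>2s .
\]
By Step~4, however, $|K|\le2-|X_B|-|Y_A|=2-\psi+|W_C|\le\frac14+|E_C|+s\le2s$. This proves Fact~\ref{f:deg}.

\smallskip
By Facts~\ref{f:A} and~\ref{f:deg}, we have $|K_A|\le\lambda_A$ or $e_A+|K_B|\le\lambda_A$. Symmetrically, $|K_B|\le\lambda_B$ or $e_B+|K_A|\le\lambda_B$. Since $\lambda_A\ge|S_B|$ and $\lambda_B\ge|R_A|$, every combination gives $e_A+e_B\le\lambda_A+\lambda_B-\tau$. Adding Fact~\ref{f:C} we obtain
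\[
|I|+|J|-3=e_A+e_B+e_C\le|S|+|R| .
\]
So neither barrier is strict. Hence $\rho_r=\infty$, $S=R=\emptyset$ and $|I|=|J|=\frac32$. The three facts now give $e_Z\le0$ for each part $Z$, and these numbers sum to zero. The last assertion of the lemma is Fact~\ref{f:deg} and its symmetric version.
\end{proof}

We record one consequence.
\begin{equation}\label{eq:z}
\text{If $Y_C$ is non-null and some vertex $z\in A$ is green to $W$, then $\rho_g=\infty$.}
\end{equation}
Indeed, for a typical $v\in Y_C$ the edge $zv$ is green. We have $1+d_g(z)\ge\psi$, and $\psi(zv)\ge|W\sm A|+|J_A|\ge\psi$ because $|J_A|=1-|I_A|\ge|Y_A|$. So $zv$ has maximum potential, and Lemma~\ref{lem:excess} applies to it.

\begin{lemma}\label{lem:partition}
The sets $I$ and $J$ partition $V$. Consequently $X\subseteq I$ and $Y\subseteq J$.
\end{lemma}

\begin{proof}
We show that $K$ is null. Suppose that $K_A$ is non-null. Then $Y_C$ is non-null by Lemma~\ref{lem:excess}, and $\rho_g=\infty$ by~\eqref{eq:z}. A typical $v\in Y_C\sm X$ would be a green neighbour of $x$ that is green to $K_A$. Then $U(v,x)\supseteq N_g(x)\cup X=B\cup C$, which is impossible. So $Y_C\subseteq X$, and $Y_C$ is green to $I\cup J$.

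For a typical $u\in K_A$ we get $U(u,y)\supseteq(I\sm B)\cup(I\sm C)\cup J_A$. Hence $J_A\subseteq I$. But then $J$ avoids all of $W$, contrary to $\psi>\frac32$.

So $K_A$ is null, and by symmetry so is $K_B$. Thus $I\cup J\supseteq A\cup B$. The set $X_C\cap Y_C$ is green to $A\cup B$, so it is null by Lemma~\ref{lem:deg}. If $K_C$ were non-null, Fact~\ref{f:C} in the proof of Lemma~\ref{lem:excess} would now give $C\subseteq W$. This is absurd, as $K$ avoids $W$.
\end{proof}

\subsection{Extremal configurations}

It remains to find the frames. The colourings that arise are related to the pyramid and spider configurations of~\cite{BHP}. Most frames will come from the following observation. Let $P$ be a non-null subset of a part, and suppose that $P$ is red to a non-null green clique $H$ outside this part. After discarding null sets, $(P,H)$ is a red frame, and it serves every vertex that is not green to $H$.

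\begin{proof}[Proof of Lemma~\ref{lem:structure}]\setcounter{fact}{0}
We know that $\rho_r=\infty$, that $X\subseteq I$ is green to $I$, and that $Y\subseteq J$ is green to $J$. Also $\psi=|X|+|Y|\ge\frac74$.

\begin{fact}\label{f:local}
If $|Y|<1$, then typical vertices of $X$ have red degree at most $|Y|$. Moreover $|X|,|Y|>\frac12$.
\end{fact}

Suppose that $|Y|<1$. A typical $v\in X$ has $N_r(v)\subseteq J$, so $\Pi(xv)\ge|X|+\min\{d_r(v),1\}$. This gives the first assertion. Now choose $v$ in a part containing at least half of $X$, and apply~\eqref{eq:pot} to a typical green edge from $v$ into $I$. We get $2-|Y|+\frac12|X|\le|X|+|Y|$. Hence $|Y|\ge1-\frac14|X|\ge\frac58$. The bound on $|X|$ is symmetric.

\begin{fact}\label{f:reach}
For every non-null $Q\subseteq J$ there is a red neighbour $y'$ of $x$ such that $N_r(y')$ meets $Q$.
\end{fact}

Otherwise $Q$ avoids $Y$ and is green to $X$. Then $(I\cup Q,\emptyset)$ is a barrier for $(x,y)$, contrary to Lemma~\ref{lem:excess}.

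\begin{fact}\label{f:cross}
Suppose that $\rho_g<\infty$. Let $X^*\subseteq I$ be green to $I$, let $Y^*\subseteq J$ be green to $J$, and let $|X^*|,|Y^*|\ge1$. Then $X^*$ is red to $Y^*$.
\end{fact}

Otherwise there is a green edge $pq$ with $p\in X^*$ and $q\in Y^*$ both typical. Put $W'=N_g(p)\cup N_g(q)$. We claim that there are disjoint sets $K',S'$ with $|K'|>2|S'|$ such that $K'$ is red to $W'\sm S'$ and $K'\cap W'$ is red to $V\sm S'$. If $pq$ has a two-sided barrier, it provides such sets. If not, take strict barriers $(I_1,S_1)$ for $(p,q)$ and $(I_2,S_2)$ for $(q,p)$, with $S_1\subseteq N_g(p)$ and $S_2\subseteq N_g(q)$. By~\eqref{eq:clean}, the sets $K'=I_1\cap I_2$ and $S'=S_1\cup S_2$ are as claimed.

Almost every edge inside $I$ has an end in $W'$. So $K'\cap I$ is red to $I\sm S'$. We deduce that $|K'\cap I|\le2|S'\cap I|$, by considering three cases.
\begin{itemize}
\item If $K'$ meets $X^*$ in a part $Z$, then $I\sm Z\subseteq S'$. So $|K'\cap I|\le1$ and $|S'\cap I|\ge\frac12$.
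\item If $K'$ avoids $X^*$ and $K'\cap I$ meets two parts, then $X^*\subseteq S'$, while $|K'\cap I|\le\frac12$.
\item If $K'$ avoids $X^*$ and $K'\cap I$ meets exactly one part $Z$, then $X^*\sm Z\subseteq S'$. So $|K'\cap I|\le1-|X^*_Z|\le|S'\cap I|$.
\end{itemize}
The same inequality holds in $J$. This contradicts $|K'|>2|S'|$ and proves Fact~\ref{f:cross}.

\medskip
\emph{Case 1: $I_A$ or $J_B$ is null.} By symmetry assume that $A\subseteq J$. Then $I\subseteq B\cup C$ and $|J\sm A|=\frac12$.

\begin{fact}\label{f:cliques}
Both $I$ and $J$ are green cliques.
\end{fact}

Suppose first that $X=I$. Then $I$ is a green clique. For every red neighbour $y'$ of $x$ we have $U(y',x)=I$, so $N_r(y')$ is green to $J$. If $J$ were not a green clique, then for some $\gamma>0$ a non-null set $Q\subseteq J$ would consist of vertices with at least $\gamma n$ red neighbours in $J$. This contradicts Fact~\ref{f:reach}.

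So let $w\in I\sm X$ be typical. Write $\{B,C\}=\{Z,Z'\}$ with $w\in Z$, and put $M=N_g(x)=(B\cup C)\sm X$. Take a green barrier $(I',S')$ for $(x,w)$. We claim that
\begin{equation}\label{eq:IA}
\text{if $I'_A$ is non-null, then }|S'\cap M|\ge\tfrac12 .
\end{equation}
Indeed, Fact~\ref{f:reach} applied to $I'_A$ gives $y'$ with $U(y',x)\supseteq X\cup(M\sm S')$.

Suppose that $|S'|\ge\frac12$. Then the barrier is two-sided and $|I'|\ge2$. By~\eqref{eq:IA} and $|X|>\frac12$, the set $I'$ meets $X$. Since $Z'\subseteq N_g(x)\cup N_g(w)$, the green neighbours in $I$ of a typical vertex of $I'\cap X$ lie in $S'$. Thus $|S'\cap I|\ge\frac12$. It follows that $I'_A$ is non-null and that $J\sm A\not\subseteq S'$. The set $J\sm A\subseteq M$ is green to $Y_A$, so $I'$ avoids $Y_A$. The set $Y_C\subseteq M$ is green to $I'_A$, so $Y_C\subseteq S'$. Hence $|I'|\le3-\frac12-|Y|<2$, a contradiction.

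So $|S'|<\frac12$. By~\eqref{eq:IA} and~\eqref{eq:clean}, $I'$ avoids both $A$ and $X_{Z'}\subseteq N_g(w)$. Hence $|I\cap I'|\ge1+|S'|$. As $|I\sm X|<1$, the set $I'$ meets $X_Z$. Now $I'\cap X_Z$ is green to $I$ and red to $M\sm S'$, so $I_{Z'}\sm X\subseteq S'$. Therefore $I\cap I'$ avoids $Z'$. This forces $I\cap I'=Z$, $|S'|=0$ and $I_{Z'}\subseteq X$. In particular $I$ is a green clique.

Moreover, $J\sm A\subseteq Z'$ is red to $Z$. For a typical $y'\in X_Z$ we get $U(y',x)\supseteq X\cup Z=I$. So $J\sm A\subseteq N_r(y')$ is green to $J$. This proves Fact~\ref{f:cliques}.

\smallskip
In the rest of Case~1 the parts $B$ and $C$ play symmetric roles. Suppose that $I$ is red to $J$, and say $|I_B|\ge\frac34$. We use the frames $(A,I)$ and $(I_B,J\sm B)$. A vertex served by neither would be green to $A\cup I_B\cup C$. Its green degree would be at least $\frac74$, contrary to Lemma~\ref{lem:deg}.

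So suppose that $I$ is not red to $J$. By Fact~\ref{f:cross} we have $\rho_g=\infty$. Consider any green edge $pq$ with $p\in I$ and $q\in J$ typical, lying in parts $Z_p$ and $Z_q$. Then
\[
U(p,q)\supseteq(J\sm Z_q)\cup(I\cap Z_p)\qquad\text{and}\qquad U(q,p)\supseteq(I\sm Z_p)\cup(J\cap Z_q).
\]
If $J$ met all three parts, then $U(q,p)$ would also contain $J$ and be too large. So we may write $I=B\cup C_1$ and $J=A\cup C_2$, where $C_1,C_2$ are halves of $C$. The two displayed sets have total measure $3$, so $|I\cap Z_p|=|J\cap Z_q|$. Hence $p\in B$ and $q\in A$.

We conclude that $A$ is red to $C_1$ and green to $C_2$, while $B$ is red to $C_2$ and green to $C_1$. This description is symmetric in the colours, and $\rho_r=\rho_g=\infty$. So we may assume that $A$ is not green to $B$.

If there are non-null sets $A_0\subseteq A$ red to $B$ and $B_0\subseteq B$ red to $A$, then the frames $(A_0,I)$ and $(B_0,J)$ serve all vertices by Lemma~\ref{lem:deg}. So assume, by symmetry, that no non-null subset of $A$ is red to $B$.

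Then every $z\in C$ is red to $A$ or red to $B$. Otherwise $z$ has a typical green neighbour $a\in A$ such that $N_g(a)$ meets $B$, and $U(a,z)\supseteq A\cup C_1\cup N_g(z)$ is too large. Also, no $z\in A\cup B$ is green to $C$, since then $U(z,v)\supseteq A\cup B$ for any green neighbour $v$ of $z$.

Choose non-null sets $A'\subseteq A$ and $B'\subseteq B$ of typical vertices between which the red graph has minimum degree $\Omega(n)$. After discarding null subsets of $C$, the pair $(A',B'\cup C_1)$ is a red frame. It serves every vertex that is not green to $C_1$, and every vertex of $C$ that is red to $B$. Together with the symmetric frame $(B',A'\cup C_2)$, it serves all vertices.

\medskip
\emph{Case 2: $I_A$ and $J_B$ are non-null.} By Lemma~\ref{lem:excess}, $X_C$ and $Y_C$ are non-null. We show that $X$ is red to $Y$, that $X_B$ and $Y_A$ are non-null, and that no vertex is green to $W$. Then the frames $(Y_A,X)$ and $(X_B,Y)$ serve all vertices.

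Suppose first that $\rho_g=\infty$. For a typical $u\in I_A$ we have $U(u,y)\supseteq N_g(y)\cup(I\sm C)\supseteq I$, so $U(u,y)=I$. Hence $Y=J\sm B$, and $X$ is red to $J$. Symmetrically $X=I\sm A$. Since $|X|,|Y|>\frac12$, the sets $Y_A=J_A$ and $X_B=I_B$ are non-null, and $C\subseteq W$.

Let $z$ be green to $W$. If $z\notin C$, then $U(z,v)\supseteq A\cup B$ for any green neighbour $v$ of $z$. If $z\in C$, then $U(v,z)\supseteq I\cup Y_A$ for a typical $v\in X_B$. Both are impossible.

Now suppose that $\rho_g<\infty$. By symmetry assume $|X|\ge|Y|$, so that $|X|\ge\frac78$. We claim that $|Y|\ge1$. Suppose not. Let $Z$ be a part containing at least half of $X$. Put $y'=y$ if $Z=C$, and let $y'\in X_C$ be typical if $Z=B$. Then $y'$ is green to $I$, and $d_r(y')\le|Y|$ by Fact~\ref{f:local}. Take a typical $u\in I_A$ and a green barrier $(I',S')$ for $(u,y')$. The set $X\sm S'$ is red to $I'$.

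If $|S'|\ge\frac12$, then $|I'|\ge2$, so typical vertices of $X\sm S'$ have red degree at least $1$. By Fact~\ref{f:local} this forces $X\subseteq S'$, which is impossible as $|X|>\frac34$.

So $I'$ avoids $N_g(y')$. This gives $|S'|\le|Y|-\frac12<\frac12|X|\le|X_Z|$. Hence $I'$ also avoids $I\sm Z$, and so it avoids $I$. Thus $I'=J$ and $|S'|=0$. Both $y'$ and a typical vertex of $X_Z$ are now red to $J$. By Fact~\ref{f:local},
\[
2|Y|\ge|J\sm B|+|J\sm C|=\tfrac32+|J_A|=1+|I\sm A|\ge1+|X|\ge1+|Y| .
\]
This contradiction proves the claim.

By Fact~\ref{f:cross}, $X$ is red to $Y$. Since $X_C$ and $Y_C$ are disjoint and non-null while $|X|,|Y|\ge1$, the sets $X_B$ and $Y_A$ are non-null. By~\eqref{eq:z} and its symmetric version, no vertex of $A\cup B$ is green to $W$.

Finally, let $z\in C$ be green to $W$, and take a typical $v\in X_B$. We have $Y\subseteq N_r(v)\subseteq J$. So $xv$ has maximum potential, and the maximality of the width of $xy$ gives $N_r(v)=Y$. The edge $zv$ is green, and
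\[
1+d_g(z)\ge1+|X_B|+|Y_A|\ge\psi,\qquad\psi(zv)\ge2+|X_B|-|Y_C|\ge1+|X| .
\]
So $zv$ has maximum potential. Lemma~\ref{lem:excess} then gives $\rho_g=\infty$, a contradiction.
\end{proof}

\section{Concluding remarks}

Our proof uses compactness and gives no value for $\kappa$. In particular we do not determine the constant in the last term of Theorem~\ref{thm:formula}. Proposition~\ref{prop:upper}(c) suggests a candidate.

\begin{question}
Is $t(n,\Delta)=\frac32n-(\frac16+o(1))\Delta$ whenever $\Delta/\sqrt n\to\infty$ and $\Delta/n\to0$?
\end{question}

In Schelp's question, as stated in~\cite{BHP}, one colour has to contain the whole family $\cT_t^\Delta$. Our colouring exploits this, since its two colours miss different trees. If the colour may depend on the tree, Theorem~\ref{thm:main} gives a positive answer for $\Delta\le\mu n/(2\kappa)$, and we leave the remaining range open.

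\begin{question}
Let $\mu>0$ and let $n$ be large. If $T$ is a tree of order $t\le(3-\mu)n/2$ with $\Delta(T)\le2t/3$, does every two-colouring of $K_{n,n,n}$ contain a monochromatic copy of $T$?
\end{question}

\end{document}
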